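# Convergence of the Response Function Series for the Drift Velocity of Spiral Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spiral wave in a reaction-diffusion medium drifts when a symmetry of the medium is broken. To first order in the amplitude $\epsilon$ of the perturbation, the velocity is an overlap integral of the perturbation with the *response functions* (RFs) of the spiral. Here we prove that this integral is the first term of a *convergent* power series. Each term is again an overlap integral with the same RFs, and the sum is the velocity of an exact drifting solution on the whole plane. The result holds for nondegenerate Archimedean spirals, stable or not, in media with analytic kinetics in which all components diffuse. It covers *resonant drift*, *electrophoretic drift* and smooth *localized inhomogeneities*. We also give explicit formulae for the quadratic shift of the resonance frequency and for the cubic term of the velocity.

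## I. Introduction

Rotating spirals organize the activity of many excitable and oscillatory media, from the Belousov-Zhabotinsky reaction to heart muscle. Periodic forcing, an electric field or an inhomogeneity sets the core of a spiral in motion, and control of spirals depends on predicting that motion.

The standard tool is the asymptotic theory of Keener [1] and of Biktashev and Holden [2], which projects the perturbation onto the critical eigenfunctions of the adjoint linearized operator, the RFs. Biktasheva, Barkley, Biktashev and Foulkes [3] showed that this theory agrees closely with simulations for several types of drift. Their formulae are of first order in $\epsilon$. They lose accuracy as $\epsilon$ grows, and they leave undetermined the $O(\epsilon^2)$ detuning that bends the path of resonant drift.

The theory has since been extended to meandering [4] and interacting [5] spirals. Formal expansions to third order in curvature have been obtained for scroll waves [6,7], where curvature acts at leading order as an electrophoretic perturbation. On the rigorous side, the reductions of Sandstede, Scheel and Wulff [8] need a spectral gap, which Archimedean spirals lack. Sandstede and Scheel [9] proved that the RFs of such spirals are exponentially localized, and that rigid rotation persists under changes of parameters. We know of no earlier result on convergence of the drift expansion.

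There is a reason to doubt convergence. Drift changes the emitted wavelength by a direction-dependent amount of order $\epsilon$ [10], so at distance $\rho$ the phase changes by an amount of order $\epsilon\rho$. The terms of the expansion therefore grow with $\rho$, and for complex $\epsilon$ the phase has an unbounded imaginary part. In the present paper we show that the series for the velocity and the frequency converge nevertheless. The proof absorbs the phase into a deformation of the plane. Only derivatives of the deformation enter the equation, and these stay small for complex $\epsilon$.

Several ingredients are borrowed. Placing the phase in the coordinates and using the wave train with the local wavenumber follows [11]. Separating an explicit far field from a correction follows [12]. Proving analyticity after a change of variables is familiar from boundary perturbation theory [13].

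Section II defines the series and states the theorem. Section III develops the estimates. Section IV proves the theorem and applies it to particular types of drift, and Section V discusses its scope.

## II. Theory

### A. General

Let the system
$$\partial_t u=f(u)+D\nabla^2u,\qquad u\in\mathbb R^\ell, \tag{1}$$
have a bounded smooth spiral wave $U(\rho,\theta)$. Here $(\rho,\vartheta)$ are the polar coordinates of $\vec r=(x,y)$, $\theta=\vartheta+\omega t$, and $\omega>0$. As in [3], the linearized operator and the Goldstone modes are
$$\mathcal L=D\nabla^2-\omega\partial_\theta+f'(U),\qquad V^{(0)}=-\partial_\theta U,\qquad V^{(1)}=\overline{V^{(-1)}}=-\mathfrak dU,$$
where $\mathfrak d=\frac12e^{-i\theta}(\partial_\rho-i\rho^{-1}\partial_\theta)$. The RFs satisfy $\mathcal L^+W^{(n)}=-in\omega W^{(n)}$ and $\langle W^{(n)},V^{(j)}\rangle=\delta_{nj}$ for $n,j=0,\pm1$, with the scalar product of $L^2(\mathbb R^2)$.

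A *steadily drifting spiral* is a solution of the perturbed system which has period $2\pi/\Omega$ in a frame moving with constant velocity $\vec c$. In that frame, with $\tau=\Omega t$,
$$\Omega\,\partial_\tau u=f(u)+D\nabla^2u+\vec c\cdot\nabla u+\epsilon h(u,\nabla u,\vec r,\tau). \tag{2}$$
The unknowns are $u$, $\Omega$ and $\vec c$. Resonant drift corresponds to $h=\mathbf A\cos\tau$, and electrophoretic drift to $h=\mathbf B\,\partial_xu$. A dependence on $\vec r$ describes an inhomogeneity at rest in the moving frame.

From now on all functions are $2\pi$-periodic in $\tau$, and $\theta=\vartheta+\tau$. Put
$$\mathcal A=\omega\partial_\tau-D\nabla^2-f'(U),\qquad F_n[g]=\int_0^{2\pi}e^{-in\tau}\langle W^{(n)},g\rangle\frac{d\tau}{2\pi},$$
where $\partial_\tau$ is taken at fixed $\vec r$. On functions $e^{in\tau}z(\rho,\theta)$ the operator $\mathcal A$ acts as $in\omega-\mathcal L$. In terms of the complex velocity $c=c_x+ic_y$,
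$$U_\tau=-V^{(0)},\qquad -\vec c\cdot\nabla U=c\,e^{i\tau}V^{(1)}+\bar c\,e^{-i\tau}V^{(-1)}. \tag{3}$$

### B. Assumptions

**(A0) Medium.** The eigenvalues of $D$ have positive real parts. The real functions $f$ and $h$ extend to a complex neighbourhood of the real values of $(u,\nabla u)$, where they are holomorphic in $(u,\nabla u)$ and smooth in all arguments. Outside some disk, $h=h_\infty(u,\nabla u,\tau)$.

**(A1) Archimedean shape.** There are constants $k\ne0$ and $k_1$, and a nonconstant $2\pi$-periodic wave train $u_\infty(\omega t-kx)$ of (1), such that for $\rho\ge1$
$$|U-u_\infty(\tau-\varphi)|\le C/\rho,\qquad \varphi=k\rho+k_1\ln\rho-\vartheta .$$

**(A2) Outgoing nondegenerate waves.** On $2\pi$-periodic functions of $s$, the operator
$$P(\zeta)=\omega\partial_s-D(i\zeta_1-k\partial_s)^2+\zeta_2^2D-f'(u_\infty(s))$$
is invertible for $\zeta\in\mathbb R^2\setminus\{0\}$, and zero is an algebraically simple eigenvalue of $P(0)$. Let $u_{\rm ad}$ span the kernel of $P(0)^+$, with $(u_{\rm ad},u_\infty')=1$ in $L^2(S^1)$. The group velocity and the transverse phase diffusion coefficient are positive:
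$$c_g=2k(u_{\rm ad},Du_\infty'')>0,\qquad d=(u_{\rm ad},Du_\infty')>0 .$$

**(A3) Nondegenerate core.** The RFs exist and decay exponentially. The three functions $e^{in\tau}W^{(n)}$ span the exponentially decaying solutions of $\mathcal A^+z=0$. The three functions $e^{in\tau}V^{(n)}$ span the polynomially bounded solutions of $\mathcal Az=0$.

These conditions are of the kind used in [9], where the logarithmic phase in (A1) is derived. Any diffusively stable plane wave with $c_g>0$ satisfies (A2). Condition (A3) says that the only eigenvalues in $i\omega\mathbb Z$ are those due to symmetry. Unstable eigenvalues are allowed.

### C. The drift series

Let $\mathcal P$ be the class of smooth functions each of whose derivatives grows at most polynomially in $\rho$. A family is *bounded in* $\mathcal P$ if these bounds are uniform over the family. Integration by parts gives $F_n[\mathcal Az]=0$ for $z$ of polynomial growth.

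To fix the position and phase of the spiral, choose smooth compactly supported functions $\tilde W^{(n)}=\overline{\tilde W^{(-n)}}$ with $\langle\tilde W^{(n)},V^{(n)}\rangle=1$. Define $N_n$ like $F_n$, with $\tilde W^{(n)}$ in place of $W^{(n)}$, and require
$$N_n[u-U]=0,\qquad n=0,\pm1. \tag{4}$$

For $z=u-U$, equation (2) reads
$$\mathcal Az+(\Omega-\omega)U_\tau-\vec c\cdot\nabla U=\mathcal G, \tag{5}$$
$$\mathcal G=f(U+z)-f(U)-f'(U)z+\epsilon h-(\Omega-\omega)z_\tau+\vec c\cdot\nabla z .$$
Substitute
$$z=\sum_{n\ge1}\epsilon^nu_n,\qquad \Omega=\omega+\sum_{n\ge1}\epsilon^n\Omega_n,\qquad c=\sum_{n\ge1}\epsilon^nc_n. \tag{6}$$
The coefficient $g_n$ of $\epsilon^n$ in $\mathcal G$ involves only terms of order less than $n$. By (3),
$$c_n=F_1[g_n],\qquad \Omega_n=-F_0[g_n],\qquad \mathcal Au_n=g_n-\Omega_nU_\tau+\vec c_n\cdot\nabla U,\qquad N_j[u_n]=0. \tag{7}$$
Since $g_1=h(U,\nabla U,\vec r,\tau)$, the case $n=1$ is the drift law of [2,3].

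**Theorem.** *Assume (A0)–(A3).*

*(a) The recursion (7) has a unique solution with all $u_n\in\mathcal P$.*

*(b) There is $\epsilon_0>0$ such that the series (6) for $\Omega$ and $c$ converge for $|\epsilon|<\epsilon_0$. For real $\epsilon$ in this range, their sums are the frequency and velocity of an exact solution $u_\epsilon$ of (2), (4) on $\mathbb R^2$. This solution is a deformed copy of $U$: there is a diffeomorphism $\vec r\mapsto\vec r+\xi(\vec r)$ of the plane with*
$$\sup|\nabla\xi|+\sup\big|u_\epsilon(\vec r+\xi(\vec r),\tau)-U\big|\le C|\epsilon| .$$

*(c) Consider any family of solutions of (2), (4) with $u$ and $\nabla u$ uniformly bounded, $|\Omega-\omega|+|c|\le C|\epsilon|$, and $|u-U|\le C|\epsilon|(1+\rho)^b$ for some $b$. Its frequency and velocity differ from those sums by $O(\epsilon^n)$ for every $n$.*

## III. Methods

### A. Function spaces

We use standard interior estimates for parabolic systems [14]. They show that all derivatives of $U$ are bounded, and that the bound in (A1) and the decay in (A3) hold for all derivatives.

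Let $J=\partial_\tau-\partial_\vartheta$, so that $JU=0$. Call a function $a$ *regular* if $J^ja$ has bounded derivatives in $(\vec r,\tau)$ up to order two for $j\le3$. The symbol $O(1/\rho)$ denotes $1/\rho$ times a function regular for $\rho\ge1$. Fix $R_1\ge2$ such that the inhomogeneity and the supports of $\tilde W^{(n)}$ lie in $\rho<R_1$.

Given a positive nonincreasing weight $m(\rho)$, put
$$\|g\|^2=\iint|g|^2\,\frac{m^2\,d^2\vec r\,d\tau}{1+\rho}.$$
For $\rho\ge1$ this measure is equivalent to $m^2d\rho\,d\vartheta\,d\tau$. Define three Hilbert spaces by
$$\|g\|_H^2=\sum_{i+j\le2}\|\nabla^i\partial_\tau^jg\|^2,\qquad \|v\|_X^2=\|v_\tau\|_H^2+\sum_{i\le2}\|\nabla^iv\|_H^2,$$
$$\|\psi\|_\Psi^2=\|\psi/\rho\|^2+\|\psi_\rho\|^2+\sum_{i=2}^5\|\nabla^i\psi\|^2 .$$
Elements of $\Psi$ are scalar, independent of $\tau$, and zero for $\rho<R_1$. They represent radial displacements of the waves. Write
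$$q_1=\psi_\rho,\qquad q_2=-\rho^{-2}\psi_{\vartheta\vartheta}.$$
Since $\nabla^2\psi=\partial_\rho q_1+q_1/\rho-q_2$, we have $\|q_2\|\le C\|\psi\|_\Psi$. (In norms and lists of derivatives $\nabla^i$ is the full tensor of derivatives; in equations $\nabla^2$ is the Laplacian.) Integration by parts in $\vartheta$ gives $\|\rho^{-3/2}\psi_\vartheta\|^2\le\|\psi/\rho\|\,\|q_2\|$, and hence
$$\|\rho^{-1/2}\nabla\psi\|\le C\|\psi\|_\Psi. \tag{8}$$

The basic linear operator is
$$\Lambda(\psi,v)=\mathcal A(v-\psi\,\partial_\rho U).$$
Because $\mathcal A\partial_iU=0$, any vector field $\xi(\vec r)$ satisfies
$$-\mathcal A(\xi\cdot\nabla U)=D\big(2\,\partial_j\xi_i\,\partial_i\partial_jU+\nabla^2\xi\cdot\nabla U\big). \tag{9}$$
Let $e_\rho,e_\vartheta$ be the polar unit vectors. Taking $\xi=\psi e_\rho$ and using (A1), we get
$$\Lambda(\psi,0)=kD\big(2ku_\infty''\,q_1+u_\infty'\,q_2-u_\infty'\,\partial_\rho q_1\big)+O(1/\rho)\,(\psi/\rho,\nabla\psi,\nabla^2\psi), \tag{10}$$
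where $u_\infty$ is evaluated at $\tau-\varphi$ and the last term is linear in the listed quantities. By (8) and (10), $\Lambda:\Psi\times X\to H$ is bounded.

We also use $\mathcal A_0=\omega\partial_\tau-D\nabla^2+1$. By (A0), its inverse symbol at wave vector $\zeta$ and time harmonic $j$ is bounded by $C/(1+|j|+|\zeta|^2)$.

### B. The linear problem in the far field

**Lemma 1.** *For every $\gamma>0$ there are $l\ge1$, $R\ge2R_1$ and a linear map $E$, defined on functions vanishing for $\rho<R$, with the following property. For every weight with $-m/l\le m'\le0$, the map $E$ is bounded from $H$ to $\Psi\times X$, and $Q=\Lambda E-I$ satisfies $\|Qg\|_H\le\gamma\|g\|_H$.*

*Proof.* We take a small $\delta$, then $l\ge1/\delta$, then $R\ge10l^2$. Constants $C$ are independent of $\delta,l,R,m$. Constants $C_\delta$ may depend on $\delta$.

*Step 1: a plane wave.* Let $\mathcal A_\infty$ be $\mathcal A$ with $U$ replaced by $u_\infty(\tau-kx)$. Given $g$ in the unweighted space $H^2(\mathbb R^2\times S^1)$, we solve
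$$\mathcal A_\infty v+\mu(\vec r)\,u_\infty'=g. \tag{11}$$
The Fourier transform in $\vec r$ at fixed $s=\tau-kx$ gives $P(\zeta)\hat v+\hat\mu u_\infty'=\hat g$.

For $|\zeta|\le\delta$ we add the condition $(u_{\rm ad},\hat v)=0$. The resulting system is invertible at $\zeta=0$ by (A2), hence uniformly invertible for small $\zeta$. For $|\zeta|>\delta$ we put $\hat\mu=0$. There $\|P(\zeta)^{-1}\|\le C_\delta$, by (A2) on bounded sets and by the symbol bound for $\mathcal A_0$ at large $\zeta$. Therefore
$$\|\nabla^j\mu\|_{L^2}\le C\delta^j\|g\|_{L^2},\qquad \|v\|_{L^2}\le C_\delta\|g\|_{L^2}.$$
Now $\mathcal A_0v=(f'(u_\infty)+1)v+g-\mu u_\infty'$. Using this repeatedly, we bound $v,\nabla v,\nabla^2v,v_\tau$ in $H^2$ by $C_\delta\|g\|_{H^2}$.

*Step 2: patching.* Take a partition $\sum\chi_i^2=1$ of the plane with supports of diameter at most $3l$, bounded overlap, and $|\nabla^j\chi_i|\le Cl^{-j}$. On each patch meeting the support of $g$, the weight varies by a bounded factor, and $\varphi$ differs by $O(l^2/R)$ in $C^2$ from an affine function $\varphi_i$ with $|\nabla\varphi_i|=|k|$.

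Solve (11) for the plane wave $u_\infty(\tau-\varphi_i)$ with right-hand side $\chi_ig$, and call the solution $(v_i,\mu_i)$. Put $v^\flat=\sum\chi_iv_i$ and $\mu=\sum\chi_i\mu_i$. The errors come from the commutators $[D\nabla^2,\chi_i]$ and from replacing the spiral by plane waves. Summing the squares of the local estimates gives $\|v^\flat\|_X\le C_\delta\|g\|_H$ and
$$\|\mathcal Av^\flat+\mu u_\infty'-g\|_H\le C_\delta\Big(\frac1l+\frac{l^2}R\Big)\|g\|_H,\qquad \|\nabla^j\mu\|\le C\delta^j\|g\|_H\quad(j\le4). \tag{12}$$
Also $\mu=0$ for $\rho<R/2$.

*Step 3: outward transport.* Define $\psi$ by
$$c_g\psi_\rho-d\rho^{-2}\psi_{\vartheta\vartheta}=\mu/k,\qquad \psi=0\ \text{ for }\rho\le R/2. \tag{13}$$
On the angular mode $e^{in\vartheta}$ the left side is $T\psi$, where $T=c_g\partial_\rho+d\eta^2$ and $\eta=n/\rho$. We claim that any function $\phi(\rho)$ vanishing for $\rho\le R/2$ satisfies, uniformly in $n$,
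$$\|\phi/\rho\|+\|\phi_\rho\|+\|\eta^2\phi\|\le C\|T\phi\|. \tag{14}$$
Since $c_g,d>0$ and $m$ is nonincreasing, $c_gm|\phi|\le\int_0^\rho m|T\phi|$. Hardy's inequality then bounds the first term. Next multiply $T\phi$ by $m^2\eta^2\bar\phi$, integrate up to any finite radius, and take the real part. The term containing $c_g$ is nonnegative, because $m^2\eta^2$ is nonincreasing. Thus $d\|\eta^2\phi\|\le\|T\phi\|$, and the definition of $T$ bounds $\phi_\rho$. This proves (14).

For the higher derivatives, put
$$S_j=\sum_{a+b=j}\big(\|\eta^b\partial_\rho^{a+1}\psi\|+\|\eta^{b+2}\partial_\rho^a\psi\|\big),$$
with the angular modes summed in squares. By (14), $S_0+\|\psi/\rho\|\le C\|g\|_H$. Now apply (14) to $\eta^b\partial_\rho^a\psi$, using
$$T(\eta^b\partial_\rho^a\psi)=k^{-1}\eta^b\partial_\rho^a\mu-c_gb\,\rho^{-1}\eta^b\partial_\rho^a\psi-d\,\eta^b[\partial_\rho^a,\eta^2]\psi .$$
For $1\le j=a+b\le4$, the first term has norm at most $C\delta\|g\|_H$ by (12). The commutator is a combination of $\rho^{-i}\eta^2\partial_\rho^{a-i}$ with $i\ge1$. So the other terms are bounded by $CR^{-1}(S_0+\dots+S_{j-1})$, except for $\rho^{-1}\eta\psi$ when $(a,b)=(0,1)$. That term has norm at most $CR^{-1/2}\|\psi/\rho\|^{1/2}\|\eta^2\psi\|^{1/2}$. By induction $S_j\le C(\delta+R^{-1/2})\|g\|_H$. Polar and Cartesian derivatives differ by terms of lower order with coefficients $O(1/\rho)$, so
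$$\|\psi\|_\Psi\le C\|g\|_H,\qquad \|\nabla^jq_1\|+\|\nabla^jq_2\|\le C(\delta+R^{-1/2})\|g\|_H\quad(1\le j\le4). \tag{15}$$

*Step 4: correction of the profile.* By the definitions of $c_g$ and $d$, there are smooth periodic solutions of
$$P(0)a_1=c_gu_\infty'-2kDu_\infty'',\qquad P(0)a_2=d\,u_\infty'-Du_\infty' .$$
Put $v^\sharp=k\sum_iq_i\,a_i(\tau-\varphi)$, which belongs to $X$ by (15). The function $\mathcal A(q_ia_i)$ equals $q_iP(0)a_i$, plus $O(1/\rho)q_i$, plus first and second derivatives of $q_i$ with regular coefficients. Add (10). The leading terms sum to $k(c_gq_1+dq_2)u_\infty'$, which equals $\mu u_\infty'$ by (13). The others are estimated by (8) and (15):
$$\|\Lambda(\psi,v^\sharp)-\mu u_\infty'\|_H\le C(\delta+R^{-1/2})\|g\|_H .$$
Set $Eg=(\psi,v^\flat+v^\sharp)$. This map does not depend on $m$. By (12),
$$\|Q\|\le C(\delta+R^{-1/2})+C_\delta(1/l+l^2/R).$$
Choosing $\delta$, $l$ and $R$ in that order completes the proof. ∎

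### C. Solvability conditions

**Lemma 2.** *For $m=(1+\rho)^{-b}$ with $b\ge0$, the range of $\Lambda$ is $\{g\in H:F_0[g]=F_{\pm1}[g]=0\}$.*

*Proof.* Let $\kappa$ be a fixed smooth function of $\rho/R$, equal to 0 for $\rho\le R$ and to 1 for $\rho\ge2R$. Multiplication by $\kappa$ is bounded on $H$, uniformly in $R$ and $m$. So by Lemma 1 we may assume $\|Q\kappa\|\le\frac12$. If $b>0$, replace $m$ by the equivalent weight $(1+\rho/(2bl))^{-b}$, for which $-m'/m\le1/(2l)$.

Let $\tilde\kappa$ be smooth, compactly supported and equal to 1 for $\rho\le2R$. With $z=\mathcal A_0^{-1}(1-\kappa)g$,
$$\Lambda\big(E\kappa g+(0,\tilde\kappa z)\big)=g+Q\kappa g+[\mathcal A_0,\tilde\kappa]z-(f'(U)+1)\tilde\kappa z .$$
The last two terms have fixed compact support and gain at least half a derivative over $g$, so they define a compact operator. The right side is therefore a Fredholm operator applied to $g$. Hence the range of $\Lambda$ contains a closed subspace of finite codimension, and so is closed.

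Let $W$ be a continuous functional on $H$ that annihilates the range. Then $\mathcal A^+W=0$ in distributions, and
$$W(g)=W((1-\kappa)g)-W(Q\kappa g).$$
Let $\|W\|_*$ be the norm of $W$ for the weight $m\exp(-\min(\rho,\rho_*)/(2l))$. It is finite for each $\rho_*$, and Lemma 1 applies to this weight. Since $(1-\kappa)g$ is supported in $\rho\le2R$, we obtain $\|W\|_*\le C_W+\frac12\|W\|_*$, with $C_W$ independent of $\rho_*$.

Letting $\rho_*\to\infty$ shows that the local $H^{-2}$ norms of $W$ decay exponentially. By interior estimates $W$ is smooth and decays exponentially. By (A3) it is a combination of the $F_n$. Conversely, each $F_n$ annihilates the range. ∎

**Lemma 3.** *For $g\in\mathcal P$, the problem*
$$\mathcal Az+\nu U_\tau-\vec c\cdot\nabla U=g,\qquad N_j[z]=0,$$
*has a unique solution $(z,\nu,\vec c)$ with $z\in\mathcal P$. For real $g$ it has $\nu=-F_0[g]$ and $c=F_1[g]$. Bounded families of data give bounded families of solutions.*

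*Proof.* Applying $F_n$ and using (3) determines $\nu$ and $\vec c$. A family bounded in $\mathcal P$ is bounded in $H$ for large $b$. Lemma 2 and the open mapping theorem give solutions $z=v-\psi\partial_\rho U$ whose local $L^2$ norms have a uniform polynomial bound. By interior estimates they are bounded in $\mathcal P$. By (A3), $z$ is unique up to Goldstone modes, and the conditions $N_j[z]=0$ fix these. ∎

### D. Products and compositions

From here to the end of Section III, $m=1$. Decompose functions into *harmonics* $g_n=e^{in\tau}G_n(\rho,\theta)$, which are the eigenfunctions of $J$. For functions independent of $\tau$ this is the Fourier series in $\vartheta$. The group generated by $J$ preserves all our norms and commutes with $\Lambda$.

Let $|g|_{\rm ul}$ be the supremum, over unit disks $B$, of the norm of $g$ in $H^2(B\times S^1)$. Define Banach spaces by
$$\|g\|_{M}=\sum_n(1+|n|)\,|g_n|_{\rm ul},\qquad \|g\|_Z=\|g\|_M+\sum_n\|g_n\|_H,\qquad \|g\|_{\hat H}=\sum_n(1+|n|)\,\|g_n\|_H .$$
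Define $\hat X$ and $\hat\Psi$ in the same way as $\hat H$.

**Lemma 4.** *The following inclusions and maps are bounded.*

*(i) $M$ is an algebra, $\hat H\subset Z\subset M$ are ideals in it, and $Z\cdot Z\subset\hat H$.*

*(ii) Regular functions belong to $M$. Functions $O(1/\rho)$, cut off near the origin, belong to $\hat H$. So do elements of $M$ supported in a fixed disk.*

*(iii) If $\psi\in\hat\Psi$, then $\nabla\psi\in Z$, and $\psi/\rho$, $\psi_\rho$, $\rho^{-1}\nabla\psi$, $\nabla^2\psi$, $\nabla^3\psi$ belong to $\hat H$.*

*Proof.* (i) In three dimensions $H^2$ is an algebra. Hence $|ab|_{\rm ul}\le C|a|_{\rm ul}|b|_{\rm ul}$ and $\|ab\|_H\le C|a|_{\rm ul}\|b\|_H$.

A single harmonic has the same local norm on all unit disks centred at a given distance $\rho$ from the origin. At least $(1+\rho)/C$ of these disks are disjoint, which compensates the factor $1/(1+\rho)$ in the measure. Thus
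$$|g_n|_{\rm ul}\le C\|g_n\|_H . \tag{16}$$
Harmonic indices add under multiplication, so these bounds give the algebra and ideal properties. The inclusion $Z\cdot Z\subset\hat H$ follows by summing
$$(1+|n+j|)\|a_nb_j\|_H\le C(1+|n|)|a_n|_{\rm ul}\|b_j\|_H+C(1+|j|)|b_j|_{\rm ul}\|a_n\|_H .$$

(ii) The harmonics of a regular function are $O((1+|n|)^{-3})$ in $C^2$, and $\int_1^\infty\rho^{-2}d\rho<\infty$. On a fixed disk, $\|g_n\|_H\le C|g_n|_{\rm ul}$.

(iii) A Cartesian derivative shifts the harmonic index by $\pm1$. The statements about $\hat H$ therefore follow from the definition of $\Psi$ and (8). Next, $|\nabla\psi_n|\le|\partial_\rho\psi_n|+|n\psi_n|/\rho$ gives $\|\nabla\psi_n\|_H\le C(1+|n|)\|\psi_n\|_\Psi$. Finally,
$$\sup_\rho\frac{n^2|\psi_n|^2}{\rho^2}\le2\int_0^\infty\frac{n^2|\psi_n|}{\rho^2}\,|\partial_\rho\psi_n|\,d\rho\le C\|\psi_n\|_\Psi^2 .$$
Together with (16) for the radial and higher derivatives, this gives $|\nabla\psi_n|_{\rm ul}\le C\|\psi_n\|_\Psi$. ∎

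We shall also need the following *composition rule*. Let $a(\vec r,\tau;z)$ be holomorphic for $z$ in a polydisk of radius $r_0$ about zero, and regular uniformly in $z$. By Cauchy's estimates and (ii), its Taylor coefficients of degree $j$ have $M$-norm at most $Cr_0^{-j}$. Summing the Taylor series shows that $z(\cdot)\mapsto a(\cdot;z(\cdot))$ is holomorphic on a small ball of $M$. On that ball,
$$a(z)-a(z')=b_1(z-z'),\qquad a(z)-a(z')-a_z(z')(z-z')=b_2[z-z',z-z'], \tag{17}$$
with coefficients $b_1,b_2$ bounded in $M$.

### E. The perturbed far field

Write $p=(\epsilon,\Omega-\omega,c_x,c_y)\in\mathbb C^4$. Dot products are bilinear. For a complex wave vector $K$ near the real circle $|K|=|k|$, we seek a doubly $2\pi$-periodic function $w(\varphi,\tau;K,p)$ and a scalar $\mathcal H(K,p)$ such that
$$\Omega w_\tau-(K\cdot K)Dw_{\varphi\varphi}-f(w)-(\vec c\cdot K)w_\varphi-\epsilon h_\infty(w,Kw_\varphi,\tau)=\mathcal H\,u_\infty'(\tau-\varphi), \tag{18}$$
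with $w-u_\infty(\tau-\varphi)$ orthogonal to $u_{\rm ad}(\tau-\varphi)$. We work in the space where $w,w_\tau,w_{\varphi\varphi}$ belong to $H^{10}$ of the torus.

For $p=0$ and $K\cdot K=k^2$, a solution is $w=u_\infty(\tau-\varphi)$, $\mathcal H=0$. The linearization there is Fredholm of index zero, since $\omega\partial_\tau-k^2D\partial_\varphi^2+1$ is invertible. On functions $e^{in\varphi}a(\tau-\varphi)$ its $w$-part acts as $P(nk,0)$. By (A2) the linearized system is therefore injective, and so invertible. The implicit function theorem gives $w$ and $\mathcal H$, holomorphic in $(K,p)$.

At $p=0$ both depend on $K$ only through $K\cdot K$. Differentiating (18) and projecting on $u_{\rm ad}$ gives
$$\mathcal H(K,0)=-\frac{c_g}{2k}(K\cdot K-k^2)+O\big((K\cdot K-k^2)^2\big).$$

The wave emitted in direction $\vartheta$ should have its group velocity along that direction. We therefore define $K_*(\vartheta,p)$ by
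$$\mathcal H(K_*,p)=0,\qquad e_\vartheta\cdot\nabla_K\mathcal H(K_*,p)=0. \tag{19}$$
At $p=0$, $K=ke_\rho$, the Jacobian of (19) in the basis $(e_\rho,e_\vartheta)$ is $\mathrm{diag}(-c_g,-c_g/k)$. So $K_*$ exists, is holomorphic in $p$, and is smooth and periodic in $\vartheta$.

Differentiating the first equation in $\vartheta$ and using the second gives $e_\rho\cdot\partial_\vartheta K_*=0$. With $\sigma(\vartheta,p)=e_\rho\cdot K_*/k=1+O(|p|)$, it follows that
$$K_*=k(\sigma e_\rho+\sigma_\vartheta e_\vartheta). \tag{20}$$

### F. The nonlinear problem

Let $\chi(\rho)$ be smooth, equal to 0 for $\rho\le R_1$ and to 1 for $\rho\ge2R_1$. For small $(p,\psi,v)\in\mathbb C^4\times\hat\Psi\times\hat X$, put
$$\xi=\big[\chi\rho\,(\sigma^{-1}-1)+\psi\big]e_\rho,\qquad G=(I+\nabla\xi)^{-T},\qquad K=kGe_\rho,$$
$$\tilde u=U+\chi\big[w(\varphi,\tau;K,p)-u_\infty(\tau-\varphi)\big]+v,$$
where $(\nabla\xi)_{ij}=\partial_j\xi_i$. Define
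$$\mathcal F(p,\psi,v)=\Omega\tilde u_\tau-D(G\nabla)\cdot(G\nabla)\tilde u-f(\tilde u)-\vec c\cdot G\nabla\tilde u-\epsilon h(\tilde u,G\nabla\tilde u,\vec r,\tau). \tag{21}$$
For small real arguments, $\vec r\mapsto\vec r+\xi$ is a diffeomorphism that fixes the disk $\rho\le R_1$ pointwise. Then $\mathcal F=0$ is exactly equation (2) for the function $u$ defined by $u(\vec r+\xi,\tau)=\tilde u(\vec r,\tau)$. Formula (21) also makes sense for complex arguments, since it contains only derivatives of $\xi$.

**Lemma 5.** *$\mathcal F$ is a holomorphic map from a neighbourhood of zero into $\hat H$, and $\mathcal F(0)=0$.*

*Proof.* At zero, $\xi=0$ and $\tilde u=U$, so $\mathcal F(0)=0$.

By Lemma 4, $\nabla\xi$ is small in $M$, and its first and second derivatives are bounded in $\hat H$. Hence $G$ is holomorphic with values in $M$, and the first and second derivatives of $G$, and of $K$ on $\rho\ge R_1$, are bounded in $\hat H$. By the composition rule, $\mathcal F$ is holomorphic with values in $M$.

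We now show that $\mathcal F$ is bounded in $\hat H$. By Lemma 4(ii) we may discard any fixed disk, using a smooth cutoff. So we work in $\rho\ge R_2$, where $R_2\ge2R_1$ is large enough that the $O(1/\rho)$ terms below are small in $M$. Write $a\equiv b$ if $a-b$ is bounded in $\hat H$ there.

We have $U\equiv u_\infty$ together with derivatives, and $\nabla\varphi=ke_\rho+O(1/\rho)$. Terms containing $v$, second derivatives of $\varphi$, or derivatives of $G$ or $K$ are $\equiv0$. Therefore
$$\tilde u\equiv w,\qquad \tilde u_\tau\equiv w_\tau,\qquad G\nabla\tilde u\equiv Kw_\varphi,\qquad (G\nabla)\cdot(G\nabla)\tilde u\equiv(K\cdot K)w_{\varphi\varphi}.$$
By (17) and (18),
$$\mathcal F\equiv\mathcal H(K,p)\,u_\infty'. \tag{22}$$

When $\psi=0$ we have $I+\nabla\xi=\sigma^{-1}I-\sigma^{-2}\sigma_\vartheta\,e_\rho e_\vartheta^T$. Its transpose maps the vector (20) to $ke_\rho$, so in this case $K=K_*$. Call the corresponding matrix $G_0$. For general $\psi$, the identity $G-G_0=-G\,(\nabla(\psi e_\rho))^TG_0$ and Lemma 4(iii) show that $K-K_*\in Z$. Expand $\mathcal H$ about $K_*$ by (17). The quadratic remainder lies in $Z\cdot Z\subset\hat H$, so (19) gives
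$$\mathcal H(K,p)\equiv\big(e_\rho\cdot\nabla_K\mathcal H(K_*,p)\big)\;e_\rho\cdot(K-K_*).$$
The tangential component of $K-K_*$, which need not belong to $\hat H$, has dropped out because of the second condition in (19).

For the radial component, multiply $(I+\nabla\xi)^TK=ke_\rho$ by $e_\rho$. This gives $(\sigma^{-1}+\psi_\rho)\,e_\rho\cdot K=k$, whence
$$e_\rho\cdot(K-K_*)=-\frac{k\sigma^2\psi_\rho}{1+\sigma\psi_\rho}\equiv0 .$$
By (22), $\mathcal F$ is bounded in $\hat H$.

A locally bounded function of one complex variable with values in a Banach space is holomorphic if its compositions with a separating family of continuous functionals are holomorphic [15]. Apply this on complex lines, using point evaluations on $\hat H$. A locally bounded map that is holomorphic on lines is holomorphic. ∎

**Lemma 6.** *The derivative of $(\mathcal F,N_0[v],N_1[v],N_{-1}[v])$ with respect to $(\Omega,\vec c,\psi,v)$ at zero has a bounded right inverse on $\hat H\times\mathbb C^3$.*

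*Proof.* By (9), the variation of (21) at fixed $\epsilon=0$ is
$$\mathcal A(\delta\tilde u-\delta\xi\cdot\nabla U)+\nu U_\tau-\vec c\cdot\nabla U,\qquad \nu=\delta\Omega .$$
At $p=0$, $w$ depends only on $K\cdot K$, whose variation with $\psi$ is $-2k^2\psi_\rho$. So the derivative has the form
$$\Lambda\big(\psi,\;v+\chi\psi_\rho\,a_3(\tau-\varphi)\big)+\nu U_\tau-\vec c\cdot\nabla U+\mathcal Az_{\nu,\vec c}\,.$$
Here $a_3$ is smooth and periodic, and $z_{\nu,\vec c}$ is linear in $(\nu,\vec c)$ and grows at most linearly in $\rho$. The term with $a_3$ belongs to $\hat X$ and vanishes for $\rho<R_1$, so it can be absorbed into $v$.

Given $g\in\hat H$, use (3) to choose $\nu$ and $\vec c$ so that the three values $F_n[g]$ are matched. The remainder lies in $\hat H$, by Lemma 5, and is annihilated by the $F_n$. By Lemma 2 it has a preimage under $\Lambda$, and we take the one of least norm in $\Psi\times X$. This choice is linear and bounded, and it commutes with the unitary group generated by $J$. It therefore acts on each harmonic separately, with one bound for all of them. So it is bounded from $\hat H$ to $\hat\Psi\times\hat X$.

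Finally, $\partial_xU$, $\partial_yU$ and $U_\tau$ have the form $v-\psi\partial_\rho U$ with $\psi=-\chi\cos\vartheta$, $-\chi\sin\vartheta$ and $\chi/k$ respectively. In each case $v$ and its derivatives are $O(1/\rho)$. These pairs lie in $\hat\Psi\times\hat X$ and in the kernel of $\Lambda$. Adding them gives the $N_n[v]$ any prescribed values. ∎

## IV. Results

### A. Convergence: proof of the theorem

*Part (a)* follows from Lemma 3 by induction, because $g_n\in\mathcal P$ whenever $u_1,\dots,u_{n-1}\in\mathcal P$.

*Part (c).* By interior estimates, all derivatives of $u$ are uniformly bounded. The difference $z=u-U$ satisfies a linear parabolic system whose coefficients are bounded, and whose source is $O(\epsilon)$, together with all derivatives. The assumed bound on $|z|$ then shows that $z/\epsilon$ is bounded in $\mathcal P$.

Suppose that $(z,\Omega,c)$ agrees with (6) through order $n-1$, with a remainder $O(\epsilon^n)$ in $\mathcal P\times\mathbb R\times\mathbb C$. We have just shown this for $n=1$. Expand $f$ and $h$ by Taylor's formula in $(z,\nabla z)$. Every occurrence of an unknown in $\mathcal G$ is multiplied by a further factor $O(\epsilon)$, so
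$$\mathcal G=\sum_{j\le n}\epsilon^jg_j+O(\epsilon^{n+1})\quad\text{in }\mathcal P .$$
Lemma 3, applied to (5), gives agreement through order $n$ with a remainder $O(\epsilon^{n+1})$. Thus (6) is the asymptotic expansion of every such family. This proves (c), once convergence is known.

*Part (b).* Let $\mathcal E$ be the right inverse of Lemma 6. Write the three conditions (4) in real form. The problem is then real, so after averaging $\mathcal E$ with its complex conjugate we may assume that $\mathcal E$ is real.

Substitute $(\Omega-\omega,\vec c,\psi,v)=\mathcal E\beta$, with $\beta\in\hat H\times\mathbb C^3$, into the equations $\mathcal F=0$, $N_n[v]=0$. By Lemma 5 the resulting map is holomorphic in $(\epsilon,\beta)$. Its $\beta$-derivative at zero is the identity. The holomorphic implicit function theorem gives a solution
$$\big(\Omega(\epsilon),\vec c(\epsilon),\psi(\epsilon),v(\epsilon)\big),$$
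holomorphic in a disk $|\epsilon|<\epsilon_0$ and real for real $\epsilon$.

Since $M$ embeds in the bounded functions, $|\nabla\xi|$, $|\tilde u-U|$ and $|\nabla(\tilde u-U)|$ are at most $C|\epsilon|$. After reducing $\epsilon_0$, each real $\epsilon$ therefore gives a diffeomorphism and a classical solution $u_\epsilon$ of (2), with the bound stated in (b). Condition (4) holds because $u_\epsilon=U+v$ for $\rho<R_1$.

Moreover $|\xi|\le C|\epsilon|\rho$, so $|u_\epsilon-U|\le C|\epsilon|(1+\rho)$. The family $u_\epsilon$ thus satisfies the hypotheses of (c), and (6) is its asymptotic expansion. An asymptotic expansion of a holomorphic function is its Taylor series. Hence the series (6) converge to $\Omega(\epsilon)$ and $c(\epsilon)$ for $|\epsilon|<\epsilon_0$. ∎

### B. Resonant and electrophoretic drift

We treat both cases together by taking $h=\mathbf A\cos\tau+\mathbf B\partial_xu$. By induction in (7), $g_n$ and $u_n$ contain only harmonics $e^{ij\tau}$ with $|j|\le n$ and $j\equiv n\pmod 2$. Hence $c$ is odd and $\Omega$ is even in $\epsilon$:
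$$c=\epsilon c_1+\epsilon^3c_3+\dots,\qquad \Omega=\omega+\epsilon^2\Omega_2+\dots \tag{23}$$

At first order, $u_1=e^{i\tau}z_1+\text{c.c.}$, where
$$c_1=\big\langle W^{(1)},\tfrac12\mathbf A-\mathbf BV^{(1)}\big\rangle,\qquad (i\omega-\mathcal L)z_1=\tfrac12\mathbf A-\Gamma V^{(1)},\qquad \Gamma=c_1I+\mathbf B .$$
The value of $c_1$ is the one found in [3].

At second order, $u_2=z_0+(e^{2i\tau}z_2+\text{c.c.})$. With the derivatives of $f$ evaluated at $U$, put $s_0=f''[z_1,\bar z_1]+2\,\mathrm{Re}(\Gamma\mathfrak d\bar z_1)$. Then
$$\Omega_2=-\langle W^{(0)},s_0\rangle, \tag{24}$$
$$-\mathcal Lz_0=s_0+\Omega_2V^{(0)},\qquad (2i\omega-\mathcal L)z_2=\tfrac12f''[z_1,z_1]+\Gamma\mathfrak dz_1 .$$
All three $z_j$ grow at most polynomially, and $\langle\tilde W^{(j)},z_j\rangle=0$ for $j=0,1$.

At third order,
$$c_3=\Big\langle W^{(1)},\;f''[z_1,z_0]+f''[\bar z_1,z_2]+\tfrac12f'''[z_1,z_1,\bar z_1]+\Gamma\mathfrak dz_0+\bar\Gamma\bar{\mathfrak d}z_2-\Omega_2(i+\partial_\theta)z_1\Big\rangle. \tag{25}$$

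As a check, take $\mathbf A=0$ and $\mathbf B=I$. Then $c_1=-1$, $\Gamma=0$ and $z_1=0$, and all corrections vanish. This is correct, since the perturbation is a uniform advection.

For $\mathbf B=0$, the series for $\Omega$ in (23) is an exact resonance curve. The forcing $\epsilon\mathbf A\cos(\Omega(\epsilon)t)$ admits a spiral that drifts along a straight line for all time.

### C. Localized inhomogeneity

The construction uses only that the perturbation is holomorphic in its amplitude and vanishes with it. It therefore applies unchanged with several amplitudes.

Let the kinetics depend analytically on a parameter $\alpha=\alpha_0+\epsilon\alpha_1(\vec r)$, with $\alpha_1$ smooth and compactly supported. Add an electric field through the term $\mathbf B(\vec e\cdot\nabla)u$. The velocity is then a convergent series in $(\epsilon,e_x,e_y)$, beginning with
$$c=\epsilon F_1[\alpha_1\partial_\alpha f(U)]-(e_x+ie_y)\langle W^{(1)},\mathbf BV^{(1)}\rangle+\dots$$
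For $\vec e=0$ this describes a spiral dragged by an inhomogeneity that moves with it.

If $\langle W^{(1)},\mathbf BV^{(1)}\rangle\ne0$, the analytic implicit function theorem solves $c=0$ for the field:
$$e_x+ie_y=\epsilon\,\frac{F_1[\alpha_1\partial_\alpha f(U)]}{\langle W^{(1)},\mathbf BV^{(1)}\rangle}+\dots$$
So the field that holds a spiral at rest, at a prescribed position relative to a fixed inhomogeneity, is also a convergent series in the strength of the inhomogeneity.

## V. Discussion

*a. Quantitative: drift velocity.* For any $\epsilon_1<\epsilon_0$ and $|\epsilon|\le\epsilon_1/2$, Cauchy's estimates give
$$\Big|c(\epsilon)-\sum_{n\le N}\epsilon^nF_1[g_n]\Big|\le C\,(|\epsilon|/\epsilon_1)^{N+1},$$
with $C$ independent of $N$. The velocity at a fixed amplitude in this range is thus determined to any accuracy by linear problems for the unperturbed spiral. When $c_1\neq0$, the formulae of [3] for electrophoretic and exactly resonant drift have a relative error $O(\epsilon^2)$, and (25) reduces it to $O(\epsilon^4)$.

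*b. Qualitative: the resonant circle.* In [3] the forcing frequency was $\omega$, which by (23) is detuned by about $\epsilon^2\Omega_2$. If $\Omega_2\neq0$, this suggests a drift circle of radius approximately $|c_1|/|\epsilon\Omega_2|$. That inference is formal, since the theorem concerns straight drift only.

*c. Limitations.* We have not verified (A1)–(A3) for a particular model, estimated $\epsilon_0$, or studied the stability of the drifting solutions. Linear gradients and steps are excluded by (A0).

Condition (A0) also excludes non-diffusing components. It admits FitzHugh-Nagumo and Barkley kinetics with any positive inhibitor diffusivity, but not the value zero used in the computations of [3]. This restriction matters for our method. A non-diffusing component with decay rate $\gamma$ has the symbol $\gamma+i\Omega j-i\vec c\cdot\zeta$, which has real zeros $\zeta$ for arbitrarily small complex $\vec c$. Whether the series converges in that case remains open.

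*d. Conclusion.* Under (A0)–(A3), the response function expansion of steady drift sums to the exact velocity and frequency. The growth of its terms with distance comes from the displacement of the emitted waves, and it is removed by a deformation of the plane that follows their group velocity.

## References

1. J. P. Keener, Physica D **31**, 269 (1988).
2. V. N. Biktashev and A. V. Holden, Chaos Solitons Fractals **5**, 575 (1995).
3. I. V. Biktasheva, D. Barkley, V. N. Biktashev and A. J. Foulkes, Phys. Rev. E **81**, 066202 (2010); arXiv:0909.5372.
4. H. Dierckx *et al.*, *A response function framework for the dynamics of meandering or large-core spiral waves and modulated traveling waves*, arXiv:1901.05530.
5. T. De Coster *et al.*, *Laws of mutual spiral wave interaction in excitable media*, arXiv:2603.05745.
6. H. Dierckx, H. Verschelde, Ö. Selsil and V. N. Biktashev, Phys. Rev. Lett. **109**, 174102 (2012).
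7. H. Dierckx and H. Verschelde, Phys. Rev. E **88**, 062907 (2013); arXiv:1311.2782.
8. B. Sandstede, A. Scheel and C. Wulff, J. Differential Equations **141**, 122 (1997); J. Nonlinear Sci. **9**, 439 (1999).
9. B. Sandstede and A. Scheel, *Spiral waves: linear and nonlinear theory*, Mem. Amer. Math. Soc. **285** (2023); arXiv:2002.10352.
10. B. Sandstede and A. Scheel, Phys. Rev. Lett. **86**, 171 (2001).
11. A. Doelman, B. Sandstede, A. Scheel and G. Schneider, *The dynamics of modulated wave trains*, Mem. Amer. Math. Soc. **199** (2009).
12. D. J. B. Lloyd and A. Scheel, SIAM J. Appl. Dyn. Syst. **16**, 252 (2017).
13. D. P. Nicholls and F. Reitich, Proc. Roy. Soc. Edinburgh A **131**, 1411 (2001).
14. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, Providence, 1968), Chap. VII.
15. W. Arendt and N. Nikolski, Math. Z. **234**, 777 (2000), Theorem 3.1.
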